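# Measurement-Based Quantum Computing with a Spin-1 Valence-Bond Solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurement-based quantum computing (MBQC) consumes an entangled state, which one would like to obtain as the unique ground state of a gapped, frustration-free Hamiltonian with two-body nearest-neighbor interactions. How small can the spins be? Spin-3/2 is known to suffice and spin-1/2 is known not to. We settle the remaining case by constructing such a Hamiltonian on the honeycomb lattice with a spin-1 particle at every site. Its ground state is a valence-bond solid (VBS) that single-spin projective measurements reduce to a two-dimensional cluster state at constant cost. Uniqueness and an explicit bound on the gap are derived analytically. The smallest spin that supports an ideal resource state is therefore exactly 1.

## 1 Introduction

Quantum computers were first conceived as machines that evolve unitarily [1], and the circuit model [2] breaks this evolution into gates. In 2001, Raussendorf and Briegel showed that the gates can be replaced by single-qubit measurements on a cluster state [3]. It would be convenient to produce that state by cooling. Nielsen proved, however, that a universal cluster state is never the unique ground state of a two-body qubit Hamiltonian [4].

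Attention then turned to higher spins. Verstraete and Cirac had described cluster states as VBS states [5], and Gross and Eisert used such descriptions to find new resources [6]. In 2008, Brennen and Miyake showed how to compute with spin-1 Affleck-Kennedy-Lieb-Tasaki (AKLT) chains [7]. Each chain carries one logical qubit, so couplings between chains must be switched on during the computation.

In 2009, Chen *et al.* found a universal spin-5/2 state that is the unique ground state of a gapped, frustration-free, two-body Hamiltonian [8]. Cai *et al.* lowered the spin to 3/2 [9]. Wei *et al.* and Miyake showed that the spin-3/2 AKLT state on the honeycomb lattice is also universal [10, 11]. In the other direction, a no-go theorem excluded spin-1/2 [12]. Reviewing these results in 2011, Kwek, Wei and Zeng asked whether spin-1 is possible [13].

Later work produced thermal resource states [14], deformed AKLT states close to cluster states [15], and AKLT resources with mixed spins [16]. The gap of the honeycomb AKLT model was established with numerical assistance [17, 18]. All these universal states contain particles of spin at least 3/2. A recent spin-1 proposal still couples chains dynamically [19], and the perturbative qubit models of [20, 21] are frustrated. To our knowledge, 3/2 has remained the best value.

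In this paper we answer the question of [13] affirmatively. The new ingredient is a block of six spins in which two-body constraints on three-level particles single out a state close to a four-party Greenberger-Horne-Zeilinger (GHZ) state.

Several other ingredients have precedents. Independent blocks that yield GHZ states appear in [14], and decoupling by controlled-phase gates appears in [21]. Weighting a VBS state so that a favorable outcome percolates is the method of [15]. Unwanted sectors are removed by connecting them to locally forbidden configurations in [22, 23], and logical levels are spread over two physical levels in [24].

The paper proceeds as follows.

- Sec. 2 states the known facts about cluster states that we use.
- Sec. 3 lists the requirements on a resource state and states the result.
- Sec. 4 defines the spin-1 state and proves its universality.
- Sec. 5 gives the Hamiltonian and proves uniqueness and the gap.

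## 2 Measurement-based quantum computing

### 2.1 The cluster state

The cluster state of a simple graph $G=(V,E)$ has one qubit per vertex and is given by

$$
|G\rangle=2^{-|V|/2}\sum_{x\in\{0,1\}^V}(-1)^{\sum_{\{v,v'\}\in E}x_vx_{v'}}|x\rangle .
$$

Each edge contributes a controlled-$Z$ gate. Measuring $Z$ on a vertex deletes it from the graph, up to known $Z$ operators on its neighbors. Known single-qubit unitaries are harmless, since they can be absorbed into later measurement bases. The cluster states of the square and honeycomb lattices are universal for MBQC [3, 25].

### 2.2 Cluster states with holes

Keep each vertex of an $L\times L$ square lattice independently with probability $p$, and suppose that we know which vertices were kept. Let $p_c$ be the site percolation threshold of the square lattice. Browne *et al.* proved the following [26].

*For every fixed $p>p_c$, with probability tending to one as $L\to\infty$, single-qubit Pauli measurements convert the cluster state of the induced subgraph into a honeycomb cluster state of size $\Omega(L)\times\Omega(L)$, up to known single-qubit unitaries. The measurements can be found in classical polynomial time.*

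We also use Wierman's rigorous bound $p_c<0.68$ [27]. These facts are the only outside results needed for the construction.

## 3 Resource states for MBQC

Following [13], we call a family of states *ideal* if there are Hamiltonians for which the following hold.

1. The states are universal for MBQC.
2. Each state is the only ground state of its Hamiltonian.
3. The interactions are two-body and join nearest neighbors of a lattice.
4. The gap is bounded below independently of the system size.
5. The Hamiltonian is frustration-free: the ground state minimizes every term.

For Condition 1 it is enough to reduce the state to a universal cluster state by adaptive single-spin measurements, using a constant number of spins per output qubit [28]. As in [10, 28], a spin may be measured coarsely first and more finely later.

**Theorem.** *Let $0<\epsilon\le 1/4$, and let $G$ be a finite simple graph of maximum degree at most four. There is a Hamiltonian $H_G$ on six spin-1 particles per vertex of $G$ with these properties.*

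*(a) $H_G$ is a frustration-free sum of two-body terms of norm at most 2, and each spin is coupled to at most three others. It has a unique ground state $|\Psi_G\rangle$.*

*(b) The gap of $H_G$ is at least $\epsilon^6/170$.*

*(c) Two rounds of single-spin projective measurements turn $|\Psi_G\rangle$ into the cluster state of a known induced subgraph of $G$, up to known $Z$ operators. Each vertex is kept independently with probability*

$$
p(\epsilon)=\frac{1}{(1+\epsilon^2)(1+3\epsilon^2)(1+2\epsilon^2+2\epsilon^4)}>0.699. \tag{1}
$$

*When $G$ is a square lattice, $H_G$ is a nearest-neighbor Hamiltonian on the honeycomb lattice with a six-site unit cell, and $|\Psi_G\rangle$ satisfies Conditions 1–5 for every fixed $\epsilon$.*

The spin cannot be lowered further. Every frustration-free two-body qubit Hamiltonian has a ground state that is a product of one- and two-qubit states [12], so a unique ground state of such a Hamiltonian is not universal.

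The difficulty at spin-1 lies at sites where three bonds meet. The AKLT construction puts spin-3/2 there. The method of [8] uses the fact that two adjacent trivalent sites have a reduced state of rank at most $2^4=16$. This leaves room for an interaction in the 36 dimensions of two spin-5/2 particles, but it says nothing in the 9 dimensions of two spin-1 particles. Our trivalent sites must therefore be chosen specially, and uniqueness needs a different argument.

## 4 A resource state in a spin-1 system

### 4.1 The lattice

A *trio* consists of a central spin, called a *hub*, and two outer spins, called *ports*. The hub–port bonds are *spokes*. A *block* consists of two trios whose hubs are joined by a bond called a *rung*.

Place one block at each vertex of $G$. For each edge of $G$, join a port of one endpoint block to a port of the other by a bond called a *link*. A block has four ports, so this can be done with at most one link per port. A port with no link is *free*.

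```
 o-h-o=o-h-o=o-h-o=o-h-o
   |           |
 o-h-o=o-h-o=o-h-o=o-h-o
         |           |
 o-h-o=o-h-o=o-h-o=o-h-o
   |           |
 o-h-o=o-h-o=o-h-o=o-h-o
```

*Figure 1. Hubs (h), ports (o), spokes (-), links (=) and rungs (|). Every site carries spin-1.*

To obtain Fig. 1, draw the honeycomb lattice as a brick wall. Its sites are $(x,y)\in\mathbb Z^2$, all horizontal bonds are present, and $(x,y)$ is joined to $(x,y+1)$ when $x+y$ is even. The sets

$$
\{3j-1,\,3j,\,3j+1\}\times\{y,\,y+1\},\qquad j+y\ \text{even},
$$

partition the sites into blocks, with hubs at $x=3j$. The horizontal bonds between blocks are the links, and they join block $(j,y)$ to the four blocks $(j\pm1,y\pm1)$. In the coordinates $\big((j+y)/2,\,(j-y)/2\big)$, the graph $G$ of blocks is thus the square lattice. We take an $L\times L$ patch of it, which has $6L^2$ spins.

The vertical bonds between ports carry no interaction and are omitted from the figure. Equivalently, the hubs form a honeycomb lattice in which the bonds of two of the three directions each carry two extra sites. When that lattice is drawn with unit spacing and $120^\circ$ angles at the hubs, the coupled pairs are exactly the nearest-neighbor pairs.

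### 4.2 The valence-bond state

Let $|+\rangle,|0\rangle,|-\rangle$ be the eigenstates of $S^z$. Each bond carries two virtual qubits in a maximally entangled state:

$$
\begin{aligned}
\text{rung:}&\quad |{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle,\\
\text{spoke:}&\quad |{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle,\\
\text{link:}&\quad |{\downarrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle+|{\uparrow\downarrow}\rangle-|{\uparrow\uparrow}\rangle .
\end{aligned}
$$

A free port has its link qubit in the state $|{\uparrow}\rangle+|{\downarrow}\rangle$. We define $|\Psi_G\rangle$ by applying the weighted projections

$$
\begin{aligned}
P_{\rm hub}&=|0\rangle\big(\langle{\uparrow\uparrow\uparrow}|+\langle{\downarrow\downarrow\downarrow}|\big)
+\epsilon|+\rangle\big(\langle{\uparrow\uparrow\downarrow}|+\langle{\uparrow\downarrow\uparrow}|\big)
+\epsilon|-\rangle\big(\langle{\downarrow\uparrow\downarrow}|+\langle{\downarrow\downarrow\uparrow}|\big),\\
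P_{\rm port}&=|+\rangle\langle{\uparrow\uparrow}|+\epsilon|0\rangle\langle{\uparrow\downarrow}|+|-\rangle\langle{\downarrow\downarrow}|
\end{aligned}
$$

and normalizing. The rung qubit is listed first at a hub, and the spoke qubit is listed first at a port.

It is useful to rewrite this state block by block. Put $\nu=1+\epsilon^2$, and define two orthogonal port vectors

$$
|u\rangle=|+\rangle+\epsilon|0\rangle,\qquad |d\rangle=|-\rangle,
$$

with squared norms $\nu$ and 1. For the two ports of a trio, let

$$
|E_1\rangle=|uu\rangle,\qquad |E_0\rangle=|ud\rangle+|du\rangle,\qquad |E_{-1}\rangle=|dd\rangle,
$$

and let $|E_k\rangle=0$ for $|k|>1$. Writing the hub first, define

$$
|T_m\rangle=|0\rangle|E_m\rangle+\epsilon|+\rangle|E_{m-1}\rangle+\epsilon|-\rangle|E_{m+1}\rangle,\qquad m=-2,\dots,2. \tag{2}
$$

These five vectors are orthogonal. For $m=2,1,0,-1,-2$, their squared norms are

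$$
\epsilon^2\nu^2,\qquad \nu(1+3\epsilon^2),\qquad 2\nu+\epsilon^2(1+\nu^2),\qquad 1+2\epsilon^2\nu,\qquad \epsilon^2 . \tag{3}
$$

Suppose for a moment that the minus sign in the link state is changed to a plus. Every link qubit is then in the state $|{\uparrow}\rangle+|{\downarrow}\rangle$, so a port maps its spoke qubit as ${\uparrow}\mapsto u$ and ${\downarrow}\mapsto d$. A trio therefore maps its rung qubit as ${\uparrow}\mapsto T_1$ and ${\downarrow}\mapsto T_{-1}$. Each block is in the state

$$
|\Phi\rangle=\sqrt{p/2}\,\big(|T_1\rangle|T_{-1}\rangle-|T_{-1}\rangle|T_1\rangle\big), \tag{4}
$$

where $p=p(\epsilon)$. This state is normalized by Eqs. (1) and (3).

In $P_{\rm port}$, the link qubit is $\uparrow$ exactly when the physical state is $|+\rangle$. Restoring the minus sign on a link $ij$ therefore applies the gate

$$
W_{ij}=I-2Q_iQ_j,\qquad Q=|+\rangle\langle+| .
$$

These gates are diagonal and square to the identity. We conclude that

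$$
|\Psi_G\rangle=U\bigotimes_{v\in V}|\Phi\rangle_v,\qquad U=\prod_{\text{links }ij}W_{ij}. \tag{5}
$$

### 4.3 Reduction to a cluster state

First measure $(S^z)^2$ on every spin. Call a block *good* if both hubs give 0 and all four ports give 1, and *bad* otherwise. Then measure $S^z$ on every spin of each bad block.

All these projectors are diagonal, so they commute with $U$. We may thus compute the outcome probabilities in the product state $\bigotimes_v|\Phi\rangle_v$ and apply $U$ afterwards. In particular, different blocks have independent outcomes.

The good outcome projects $|T_1\rangle$ to $|0,+,+\rangle$ and $|T_{-1}\rangle$ to $|0,-,-\rangle$. It therefore projects $|\Phi\rangle$ to $\sqrt{p/2}\,(|\bar0\rangle-|\bar1\rangle)$, where

$$
|\bar0\rangle=|0,+,+\rangle|0,-,-\rangle,\qquad |\bar1\rangle=|0,-,-\rangle|0,+,+\rangle .
$$

So a block is good with probability $p$, and its ports are then in a GHZ state that encodes one logical qubit $x_v$.

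Now apply $U$. On a port of a good block, $Q$ has the value $x_v$ or $1-x_v$, according to the trio containing the port. There are three kinds of link.

- A link between good blocks $v,v'$ gives the phase $(-1)^{(x_v+a)(x_{v'}+b)}$ for fixed bits $a,b$. This is a logical controlled-$Z$ gate, up to known logical $Z$ operators and a global sign.
- A link from a good block to a bad block acts as $I$ or as a logical $Z$, up to a sign. The $S^z$ outcome at the bad port tells us which.
- A link between bad blocks gives a global sign.

The good blocks thus hold the encoded cluster state of the subgraph that they induce, up to known $Z$ operators.

To remove the encoding, measure three ports of each good block in the basis $\{(|+\rangle\pm|-\rangle)/\sqrt2,\ |0\rangle\}$. The outcome $|0\rangle$ never occurs, and each other outcome contributes at most a known logical $Z$. The fourth port carries the qubit. These measurements can be made together with those on the bad blocks, so two rounds suffice.

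The function $p(\epsilon)$ is decreasing, and $p(1/4)=32768/46835>0.699$. This proves part (c).

Since $0.699>p_c$, Sec. 2.2 applies to the $L\times L$ patch. With probability tending to one, its $6L^2$ spins yield an exact honeycomb cluster state of size $\Omega(L)\times\Omega(L)$. This establishes Condition 1.

## 5 The spin-1 Hamiltonian

### 5.1 The two-body interactions

On a port, let

$$
A=|w\rangle\langle w|,\qquad |w\rangle=(|0\rangle-\epsilon|+\rangle)/\sqrt{\nu}.
$$

Its kernel is spanned by $|u\rangle$ and $|d\rangle$. On a spoke, with the hub written first, let $B$ be the projector onto the span of the orthonormal vectors

$$
|\beta_1\rangle=\frac{|+,-\rangle-|0,0\rangle}{\sqrt2},\qquad
|\beta_2\rangle=\frac{|-,0\rangle-\epsilon^2|0,-\rangle}{\sqrt{1+\epsilon^4}}. \tag{6}
$$

On a rung, let $C$ be the projector onto the span of

$$
|+,+\rangle,\qquad |-,-\rangle,\qquad (|+,-\rangle+|-,+\rangle)/\sqrt2 .
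$$

The Hamiltonian is

$$
H_G=\sum_{\text{rungs}}C+\sum_{\text{spokes}}B+\sum_{\text{links }ij}W_{ij}(A_i+A_j)W_{ij}+\sum_{\text{free ports }i}A_i . \tag{7}
$$

The term at a free port may be included in the term on its spoke. Every term is then positive semidefinite, has norm at most 2 and acts on one bond. This gives Condition 3.

Neither vector in Eq. (6) contains the port state $|+\rangle$. Hence $BQ=QB=0$, where $Q$ acts on the port, and $B$ commutes with $U$. This is the purpose of the third level of a port: the spoke uses only $|0\rangle$ and $|-\rangle$, while the phase gate tests only for $|+\rangle$.

The term $C$ also commutes with $U$, since it acts on hubs. Each port lies on at most one link, so $UA_iU=W_{ij}A_iW_{ij}$ at a linked port and $UA_iU=A_i$ at a free port. Therefore

$$
H_G=U\Big(\sum_{v\in V}K_v\Big)U,\qquad K=C+\sum_{i=1}^4(A_i+B_i). \tag{8}
$$

Here $K_v$ is a copy of $K$ on block $v$, and $i$ runs over the four ports and their spokes. The operators $K_v$ act on disjoint sets of spins, so it remains only to study one block.

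### 5.2 Uniqueness of the ground state

We start with one trio and its Hamiltonian $K_{\rm trio}=A_1+A_2+B_1+B_2$. A vector annihilated by $A_1+A_2$ has the form

$$
|\phi\rangle=\sum_{s\in\{+,0,-\}}\ \sum_{a,b\in\{u,d\}}f_{sab}\,|s,a,b\rangle .
$$

Put $\kappa=\epsilon^2/(1+\epsilon^4)$. Using $\langle0|u\rangle=\epsilon$ in Eq. (6), we find

$$
\begin{aligned}
\langle\phi|B_1+B_2|\phi\rangle
={}&\tfrac12\big(|f_{+du}-\epsilon f_{0uu}|^2+|f_{+ud}-\epsilon f_{0uu}|^2\big)\\
&+\tfrac12\big(|f_{+dd}-\epsilon f_{0ud}|^2+|f_{+dd}-\epsilon f_{0du}|^2\big)\\
&+\kappa\big(|f_{-uu}-\epsilon f_{0du}|^2+|f_{-uu}-\epsilon f_{0ud}|^2\big)\\
&+\kappa\big(|f_{-ud}-\epsilon f_{0dd}|^2+|f_{-du}-\epsilon f_{0dd}|^2\big).
\end{aligned} \tag{9}
$$

When this vanishes, the five quantities

$$
f_{+uu},\qquad f_{0uu},\qquad f_{0ud}=f_{0du},\qquad f_{0dd},\qquad f_{-dd}
$$

are free and determine all other coefficients. The corresponding solutions are the vectors of Eq. (2). Thus $\ker K_{\rm trio}=\operatorname{span}\{|T_m\rangle\}$.

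Next we join two trios. A vector annihilated by both trio Hamiltonians is

$$
|\phi\rangle=\sum_{m,n=-2}^{2}c_{m,n}|T_m\rangle|T_n\rangle .
$$

The projector $C$ annihilates every component in which a hub is in $|0\rangle$. By Eq. (2), the remaining hub vector that multiplies the port vector $|E_k\rangle|E_l\rangle$ is

$$
\epsilon^2\big(c_{k+1,l+1}|+,+\rangle+c_{k+1,l-1}|+,-\rangle+c_{k-1,l+1}|-,+\rangle+c_{k-1,l-1}|-,-\rangle\big).
$$

The three nonzero vectors $|E_k\rangle$ are orthogonal, so

$$
\langle\phi|C|\phi\rangle=\epsilon^4\sum_{k,l=-1}^{1}\|E_k\|^2\|E_l\|^2
\Big(|c_{k+1,l+1}|^2+|c_{k-1,l-1}|^2+\tfrac12|c_{k+1,l-1}+c_{k-1,l+1}|^2\Big). \tag{10}
$$

Suppose that this is zero. The first two kinds of term force all 17 coefficients with $mn\ge0$ to vanish. Six terms of the third kind involve the sums

$$
\begin{gathered}
c_{2,-1}+c_{0,1},\qquad c_{-1,2}+c_{1,0},\qquad c_{2,-2}+c_{0,0},\\
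c_{-2,1}+c_{0,-1},\qquad c_{1,-2}+c_{-1,0},\qquad c_{-2,2}+c_{0,0}.
\end{gathered} \tag{11}
$$

In each sum the second coefficient is already zero, so the first is zero as well.

Only $c_{1,-1}$ and $c_{-1,1}$ remain. They occur in Eq. (10) only at $k=l=0$, and only through their sum. Hence $\ker K$ is spanned by the state $|\Phi\rangle$ of Eq. (4).

By Eqs. (5) and (8), $\ker H_G$ is spanned by $|\Psi_G\rangle$. Since the terms of $H_G$ are positive semidefinite, each of them annihilates this state. This proves part (a), and with it Conditions 2 and 5.

### 5.3 The energy gap

Equation (8) shows that the gap of $H_G$ equals that of the fixed matrix $K$, which already gives Condition 4. For an explicit bound we use the following elementary estimate twice.

**Lemma.** *Let $F_1,F_2$ be positive semidefinite matrices, and let $\mathcal N=\ker(F_1+F_2)$. Suppose that the nonzero eigenvalues of $F_1$ are at least $a>0$ and that $\|F_2\|\le J$. Suppose also that, for some $b>0$,*

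$$
\langle\phi|F_2|\phi\rangle\ge b\,\operatorname{dist}(\phi,\mathcal N)^2\qquad\text{for all }\phi\in\ker F_1 .
$$

*Then the nonzero eigenvalues of $F_1+F_2$ are at least $ab/(a+b+J)$.*

*Proof.* Take $\psi\perp\mathcal N$ and write $\psi=\phi+\chi$, with $\phi\in\ker F_1$ and $\chi\perp\ker F_1$. Since $\mathcal N\subseteq\ker F_1$, we have $\phi\perp\mathcal N$. Let $e_i=\langle\psi|F_i|\psi\rangle$. Then $\|\chi\|^2\le e_1/a$, and

$$
\sqrt b\,\|\phi\|\le\|F_2^{1/2}\phi\|\le\sqrt{e_2}+\sqrt{Je_1/a}.
$$

The Cauchy-Schwarz inequality gives $b\|\phi\|^2\le(1+J/a)(e_1+e_2)$. Adding the bounds on $\|\phi\|^2$ and $\|\chi\|^2$ yields $\|\psi\|^2\le(e_1+e_2)(a+b+J)/(ab)$. ∎

**One trio.** Take $F_1=A_1+A_2$ and $F_2=B_1+B_2$, so that $a=1$ and $J=2$. Subtracting a combination of the $|T_m\rangle$ from $\phi\in\ker F_1$ changes neither its energy nor its distance from $\mathcal N$. We may therefore assume that

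$$
f_{+uu}=f_{0uu}=f_{0dd}=f_{-dd}=0,\qquad f_{0ud}=-f_{0du}=z .
$$

Equation (9) and the norm become

$$
\begin{aligned}
\langle\phi|F_2|\phi\rangle={}&\tfrac12\big(|f_{+du}|^2+|f_{+ud}|^2\big)+\kappa\big(|f_{-ud}|^2+|f_{-du}|^2\big)\\
&+|f_{+dd}|^2+2\kappa|f_{-uu}|^2+(1+2\kappa)\epsilon^2|z|^2,\\[2pt]
\|\phi\|^2={}&\nu\big(|f_{+du}|^2+|f_{+ud}|^2\big)+\nu\big(|f_{-ud}|^2+|f_{-du}|^2\big)\\
&+|f_{+dd}|^2+\nu^2|f_{-uu}|^2+2\nu|z|^2 .
\end{aligned}
$$

Compare these term by term, using $\kappa\ge\epsilon^2/2$ and $\nu\le2$. Since $\|\phi\|\ge\operatorname{dist}(\phi,\mathcal N)$, we may take $b=\epsilon^2/(2\nu)$. The Lemma shows that the gap of $K_{\rm trio}$ is at least

$$
\frac{\epsilon^2}{6+7\epsilon^2}\ge\frac{\epsilon^2}{7}.
$$

**One block.** Now take $F_1$ to be the sum of the two trio Hamiltonians and $F_2=C$, so that $a=\epsilon^2/7$ and $J=1$. After subtracting a multiple of $|\Phi\rangle$, we may assume $c_{1,-1}=c_{-1,1}$. Then

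$$
\tfrac12|c_{1,-1}+c_{-1,1}|^2=|c_{1,-1}|^2+|c_{-1,1}|^2 .
$$

In Eq. (10), replace each $\|E_k\|$ by its lower bound 1. The first two kinds of term supply $|c_{m,n}|^2$ for every $mn\ge0$, and they supply $|c_{0,0}|^2$ twice. Each sum $x+y$ in Eq. (11) can therefore be paired with its own copy of $|y|^2$. For each pair we use

$$
|y|^2+\tfrac12|x+y|^2-\tfrac14\big(|x|^2+|y|^2\big)=\tfrac14|x+2y|^2+\tfrac14|y|^2\ge0 .
$$

It follows that

$$
\langle\phi|C|\phi\rangle\ge\frac{\epsilon^4}{4}\sum_{m,n}|c_{m,n}|^2 .
$$

For $\epsilon\le1/4$, every number in Eq. (3) is below $7/3$. Hence $\|\phi\|^2\le6\sum_{m,n}|c_{m,n}|^2$, and we may take $b=\epsilon^4/24$. The Lemma gives

$$
\operatorname{gap}(H_G)=\operatorname{gap}(K)\ge\frac{\epsilon^6}{168+24\epsilon^2+7\epsilon^4}\ge\frac{\epsilon^6}{170}.
$$

This proves part (b) and completes the proof of the Theorem.

## 6 Future directions

Together with the no-go theorem of [12], our construction shows that Conditions 1–5 can be met with spin-1 particles and with no smaller spin.

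The interactions in Eq. (7) are anisotropic and specially designed. Our bound on the gap is also small, about $1.4\times10^{-6}$ at $\epsilon=1/4$. Our protocol discards a whole block after a single unfavorable outcome, and a more economical one might allow a larger $\epsilon$ and a larger gap. We do not know whether a rotationally invariant spin-1 model can satisfy all five conditions. Nor do we know whether they can be met when every interaction couples a spin-1 to a spin-1/2.

Nonzero temperature is a natural next step. By Eq. (8), the Gibbs state is obtained by applying $U$ to independent thermal blocks. The Theorem also covers the degree-four, three-dimensional graph used for fault-tolerant MBQC [29]. A threshold analysis like that of [14] may therefore be possible with spin-1 particles alone, although we have not carried it out.

Finally, Rudolph *et al.* asked whether quantum 2-satisfiability on three-level systems is $\mathrm{QMA}_1$-hard [24]. Our result does not decide this. It does show that two-body constraints on such systems can force genuinely two-dimensional entanglement, and the block of Sec. 5.2 may be useful in a hardness construction.
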